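# A short proof of the Kim–Pylyavskyy theorem on asymptotic Hecke algebras and the Lusztig–Vogan bijection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Pylyavskyy proved that the affine matrix-ball construction (AMBC) recovers Xi's bijection, presents the asymptotic Hecke algebra of affine type $A$ by matrices, and computes the Lusztig–Vogan bijection for $GL_n$. We give a short proof of all three statements. Their two main computations are replaced by two rigidity arguments. First, a weight that translates the dominant cone onto itself is central. Second, a ring automorphism permuting the irreducible representations is determined by its behaviour on large weights.

## 1. The theorem

Let $W$ be the group of bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$. It contains $S_n$ and the shift $\omega:i\mapsto i+1$. Let $J$ be Lusztig's asymptotic Hecke algebra of $W$, with basis $(t_w)$. For $Y\subset W$, let $J_Y$ be the span of the $t_w$ with $w\in Y$. The two-sided cells $\mathbf c_\lambda$ are indexed by partitions $\lambda\vdash n$, the Jordan types of nilpotent matrices.

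Fix $\lambda=(\lambda_1,\dots,\lambda_\ell)$, with conjugate $\lambda'$ and with $m_k$ parts equal to $k$. Put $F=\prod_k GL_{m_k}(\mathbb C)$, and let $R(F)$ be its representation ring. A *run* is a set of indices $\{i:\lambda_i=k\}$. The set $X^+\subset\mathbb Z^\ell$ of dominant weights of $F$ consists of the vectors that weakly decrease on each run. Write $V(\sigma)$ for the irreducible module of highest weight $\sigma$, and $\operatorname{rev}$ for reversal of each run.

### AMBC

A *partial permutation* is a set of *balls* $(x,y)\in\mathbb Z^2$ that is invariant under translation by $(n,n)$ and has at most one ball in each row $x$ and each column $y$. We identify $w\in W$ with $\{(x,w(x))\}$. Write $b<b'$ if both coordinates of $b$ are strictly smaller than those of $b'$.

A *stream* is a nonempty partial permutation that is a chain. Its *density* is its number of translation classes. Its *altitude* is the sum, over these classes, of
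$$D(x,y)=\lceil y/n\rceil-\lceil x/n\rceil .$$

One step of AMBC [CPY] takes a stream $C\subset w$ of largest density, with balls $\cdots<C_0<C_1<\cdots$. (It takes the southwest one, but our analysis of the step does not use this.) The balls of $w$ are numbered by
$$d(b)=\max\{k+r:\ C_k=b_0<b_1<\dots<b_r=b \text{ in } w\}.$$
The balls with a given number form a list
$$(x_1,y_1),\dots,(x_m,y_m),\qquad x_1>\dots>x_m,\quad y_1<\dots<y_m. \tag{1}$$
Over all these lists, the points $(x_m,y_1)$ form a stream $\operatorname{st}(w)$, and the points $(x_i,y_{i+1})$ form a partial permutation $\operatorname{fw}(w)$.

Iterate until no balls remain. Let $P_i$, $Q_i$ and $\rho_i$ be the set of column residues, the set of row residues and the altitude of $\operatorname{st}(\operatorname{fw}^{i-1}(w))$. The output is $\Phi(w)=(P,Q,\rho)$. Here $P$ and $Q$ are tabloids, and they have shape $\lambda$ exactly when $w\in\mathbf c_\lambda$.

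For a tabloid $T$ of shape $\lambda$, put
$$c(T)_i=\sum_{j<i,\ \lambda_j=\lambda_i}\operatorname{lch}_j(T),$$
where $\operatorname{lch}_j$ is the local charge of [CLP]. We will not need its definition. The offset vector of [KP] is $c(P)-c(Q)$. For $w\in\mathbf c_\lambda$ with $\Phi(w)=(P,Q,\rho)$, set
$$\sigma(w)=\operatorname{rev}\bigl(\rho-c(P)+c(Q)\bigr).$$

### Earlier results

Lusztig [L2] conjectured that $J_{\mathbf c_\lambda}$ is a matrix ring over $R(F)$, and Xi [X] proved it. Xi's isomorphism depends on choices. It is built from a bijection $\varepsilon:K\to X^+$ on a subset $K\subset\mathbf c_\lambda$, recalled in (F6) below. A different construction of $J$, through an asymptotic Plancherel formula, is given in [CGLP].

The Lusztig–Vogan bijection $\gamma$ sends pairs $(\lambda,\sigma)$, with $\sigma\in X^+$, to dominant weights of $GL_n$. Its versions due to Ostrik [O], Bezrukavnikov [B1, B2], Achar [A1] and Rush [R] agree, by [B3, A2, R]. For a dominant weight $\mu$ of $GL_n$, let $m_\mu$ be the shortest element of the $S_n$-double coset containing the permutation $i\mapsto i+n\mu_i$ $(1\le i\le n)$.

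**Theorem** (Kim–Pylyavskyy [KP, Theorems 4.2, 6.1, 7.2, 8.1]).

**(a)** *For $x\in K$ we have $\varepsilon(x)=\operatorname{rev}\rho(x)=\sigma(x)$.*

**(b)** *The map*
$$\Upsilon:\ t_w\longmapsto [V(\sigma(w))]\,E_{P(w),Q(w)}$$
*is a ring isomorphism from $J_{\mathbf c_\lambda}$ onto the ring of matrices over $R(F)$ indexed by tabloids of shape $\lambda$. Here the $E_{P,Q}$ are the matrix units. An element $w$ is a distinguished involution if and only if $\Phi(w)=(T,T,0)$ for some $T$.*

**(c)** *If $m_\mu\in\mathbf c_\lambda$, then $\gamma(\lambda,\sigma(m_\mu))=\mu$.*

### What is new

The new contribution is the proof. The only earlier proof I know is that of [KP], and it compares as follows.

- For (a), we keep their idea of counting balls in blocks. A closed formula for the forward numbering makes the backward algorithm unnecessary.
- For (b), [KP, §§5–7] compute case by case how local charges change under Knuth moves and shifts. They then transport product formulas in three stages. Lemma 2 removes the charge computations, and $\Upsilon$ becomes a diagonal conjugate of Xi's isomorphism.
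- For (c), [KP, §9] evaluate both bijections exactly on a family of weights, which is the longest argument of their paper. We evaluate neither bijection at any weight. Two rough estimates and a rigidity lemma suffice.

## 2. Background

Besides elementary highest weight theory, we use the following results. All of them predate [KP] and are also inputs to the proof there. No result proved in [KP] is used.

**(F1)** [CPY; S1; S2; CLP, Theorem 5.10]. The map $w\mapsto(P(w),Q(w),\sigma(w))$ is a bijection from $\mathbf c_\lambda$ onto the triples consisting of two tabloids of shape $\lambda$ and an element of $X^+$. We call these the *coordinates* of $w$. The left cells are $\Gamma_T=\{w:Q(w)=T\}$, and the right cells are $\Gamma_T^{-1}=\{w:P(w)=T\}$.

**(F2)** [CLP, Proposition 3.1, with Theorem 5.10]. If $w$ has coordinates $(P,Q,\sigma)$, then $w^{-1}$ has coordinates $(Q,P,-\operatorname{rev}\sigma)$.

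**(F3)** [CLP, Theorem 3.11]. A right star operation (Knuth move) fixes $P$ and exchanges two residues $i,i+1$ in $Q$. It fixes $\rho$ unless $i\equiv n$. In that case it subtracts $1$ from $\rho$ in the row that contained $n$, and adds $1$ in the row that contained $1$.

**(F4)** [L1]. The map $\flat:t_w\mapsto t_{w^{-1}}$ is an anti-automorphism of $J$. Each $\Gamma_T$ contains exactly one distinguished involution, whose basis element we denote by $1_T$. The product $t_w1_T$ is $t_w$ for $w\in\Gamma_T$ and is $0$ otherwise. The element $1_T$ occurs in $t_xt_y$ only if $x=y^{-1}$.

**(F5)** A *move* is a right star operation or right multiplication by $\omega^{\pm1}$. A move preserves right cells. It maps each left cell $\Gamma$ in its domain bijectively onto a left cell $\Gamma'$, inducing an isomorphism of cell modules [KL, §4]. Taking leading coefficients, it induces an isomorphism of left $J$-modules $J_\Gamma\to J_{\Gamma'}$. Any two left cells in $\mathbf c_\lambda$ are joined by a sequence of moves [S1; X, §2.2].

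**(F6)** [X, 5.1.12, 5.2.4, 8.2.1]. Cut $\{1,\dots,n\}$ into consecutive *intervals* of lengths $\lambda'_1,\lambda'_2,\dots$, and repeat periodically. Let $\Gamma_A\subset\mathbf c_\lambda$ be the left cell of the permutation that reverses each interval, and put $K=\Gamma_A^{-1}\cap\Gamma_A$. Each $x\in K$ is a disjoint union of streams of densities $\lambda_1,\dots,\lambda_\ell$. Their altitudes, sorted decreasingly in each run, define $\varepsilon(x)$. The map $t_x\mapsto[V(\varepsilon(x))]$ is a ring isomorphism $J_K\to R(F)$.

The last two facts are needed only for (c).

**(F7)** The $m_\mu$ lying in $\mathbf c_\lambda$ form the set $\Gamma_U^{-1}\cap\Gamma_U$ for a single tabloid $U$ [LX]. The map $[V(\sigma)]\mapsto t_{m_{\gamma(\lambda,\sigma)}}$ is a ring isomorphism $R(F)\to J_{\Gamma_U^{-1}\cap\Gamma_U}$ [B2; B3, §1.7].

**(F8)** [A1; A2; R, §1.3]. Index a basis of $\mathbb C^n$ by the boxes $(i,j)$ of $\lambda$. Let $L=\prod_jGL_{\lambda'_j}$ have one factor for each column. Embed $F$ in $L$ by letting $GL_{m_k}$ act on the rows of length $k$, in the same way in each of their columns. Weights of $L$ are then integer fillings of $\lambda$, and restriction to $F$ takes row sums.

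Let $\Delta$ be the sum of the positive roots of $L$, and let $\operatorname{sort}$ denote weakly decreasing rearrangement. Then
$$\gamma(\lambda,\sigma)=\operatorname{sort}(\nu+\Delta),$$
where $\nu$ minimizes the Euclidean norm $\|\nu+\Delta\|$ among the highest weights of irreducible $L$-modules that contain $V(\sigma)$.

## 3. Proof of (a): each step removes one stream

For intervals $I,I'$ as in (F6), call $I\times\mathbb Z$ a *row strip*, $\mathbb Z\times I'$ a *column strip*, and $I\times I'$ a *block*. The function $D$ is constant on each block.

Call a partial permutation *decreasing* if no strip contains two of its balls $b<b'$. A stream inside it then meets each strip at most once. Call a partition into streams *nested* if, whenever the density of $S$ is at most that of $S'$, every strip met by $S$ is met by $S'$.

**Lemma 1.** *Let $w\neq\emptyset$ be decreasing, with a nested partition into streams. Then $\operatorname{fw}(w)$ is decreasing. Moreover, there is a translation-equivariant bijection $w\to\operatorname{st}(w)\sqcup\operatorname{fw}(w)$ that keeps every ball in its block and maps one stream $S$ of the partition onto $\operatorname{st}(w)$.*

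*Proof.* Ignore the strips that miss $w$. The densest streams of the partition meet every strip. Hence the stream $C$ used by AMBC also meets every strip exactly once. Number the row strips and the column strips consecutively, so that $C_k$ lies in block $(k,k)$.

The less dense streams of the partition are nested, so they all miss a common row strip. The ball of $C$ in that strip therefore lies in a densest stream $S$. Since $S$ is a chain that meets every strip once and meets $C$, it too has exactly one ball in each block $(k,k)$.

For a ball $b$ in block $(p,q)$ we have
$$d(b)=\min(p,q). \tag{2}$$
Indeed, $C_{\min(p,q)-1}<b$ gives "$\ge$". Both block coordinates increase at every step of a chain in $w$, which gives "$\le$".

Consider the list (1) of balls numbered $k$, and let $(x_t,y_t)$ be its ball from $S$. By (2), the first $t$ balls lie in column strip $k$, and the balls from the $t$-th onwards lie in row strip $k$. So the map
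$$(x_i,y_i)\longmapsto
\begin{cases}(x_i,y_{i+1})&\text{if } i<t,\\ (x_m,y_1)&\text{if } i=t,\\ (x_{i-1},y_i)&\text{if } i>t\end{cases}$$
preserves blocks. It is the required bijection.

It remains to show that $\operatorname{fw}(w)$ is decreasing. Let $(x,z)$ and $(x',z')$ be balls of $\operatorname{fw}(w)$ in one row strip, with $x<x'$. Let $b=(x,y)$ and $b'=(x',y')$ be the balls of $w$ in these rows. Then $y'<y<z$, and $z'$ is the column of the successor of $b'$ in its list. By (2), $k:=d(b')\le d(b)$.

- If $d(b)=k$, then $b$ comes after $b'$ in the same list, so $z'\le y$.
- If $d(b)>k$, then both block coordinates of $b$ exceed $k$. So $b'$ is not in row strip $k$, and its successor lies in column strip $k$. Hence $z'<y$.

In both cases $z'<z$. The same argument applies to column strips, because (2) and the rule producing $\operatorname{fw}(w)$ from the lists are symmetric under transposition. ∎

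Now let $x\in K$. Right descent sets are constant on left cells, so $x$ and $x^{-1}$ decrease on every interval. Thus $x$ is decreasing.

The partition of $x$ in (F6) is nested. Indeed, for $1\le p\le\lambda_1$, the $p$-th row strip contains $\lambda'_p$ balls, which lie in distinct streams. By induction on $p$, the streams of density less than $p$ are used up by the earlier strips. So this strip meets exactly the $\lambda'_p$ streams of density at least $p$. The same holds for columns.

The bijection of Lemma 1 carries each stream to a stream occupying the same blocks. It therefore preserves densities, altitudes and nestedness, and the lemma can be iterated. It follows that the pairs $(\lambda_i,\rho_i(x))$ are a rearrangement of the pairs $(\lambda_i,\varepsilon_i(x))$. Since $P(x)=Q(x)$, we have $\operatorname{rev}\rho(x)=\sigma(x)$. Both $\sigma(x)$ and $\varepsilon(x)$ are dominant, so they are equal. This proves (a). ∎

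## 4. Proof of (b): rigidity of the dominant cone

Call $\delta\in\mathbb Z^\ell$ *central* if it is constant on runs. Then $V(\delta)$ is one-dimensional and $V(\sigma)\otimes V(\delta)=V(\sigma+\delta)$.

**Lemma 2.** *If $f:\Gamma_Q\to\Gamma_{Q'}$ is a sequence of moves, there is a central $\delta$ such that $\sigma(f(w))=\sigma(w)+\delta$ for all $w\in\Gamma_Q$.*

*Proof.* We may assume that $f$ is a single move. Then $\rho(f(w))-\rho(w)$ does not depend on $w\in\Gamma_Q$. For a star operation this follows from (F3). Right multiplication by $\omega^{-1}$ translates the whole construction by one row, so it subtracts $1$ from the $\rho_i$ with $n\in Q_i$ and fixes the others. Multiplication by $\omega$ undoes this.

Since $f$ fixes $P(w)$, the vector $\delta=\sigma(f(w))-\sigma(w)$ is also independent of $w$. Now $f$ maps $\Gamma_P^{-1}\cap\Gamma_Q$ onto $\Gamma_P^{-1}\cap\Gamma_{Q'}$, so (F1) gives
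$$X^++\delta=X^+.$$
As $0\in X^+$, both $\delta$ and $-\delta$ are dominant. Hence $\delta$ is central. ∎

We apply this to Xi's matrix units [X, §2.3], whose construction we include. For each $T$, choose a sequence of moves $f_T:\Gamma_A\to\Gamma_T$, and let $\delta_T$ be its central weight. For $x\in K$ put
$$x_{P,Q}=f_Q\bigl(f_P(x^{-1})^{-1}\bigr).$$
The map $x\mapsto x_{P,Q}$ is a bijection $K\to\Gamma_P^{-1}\cap\Gamma_Q$. Lemma 2, (F2) and part (a) give
$$\sigma(x_{P,Q})=\varepsilon(x)-\delta_P+\delta_Q. \tag{3}$$

View $f_T$ as an isomorphism of left $J$-modules, and let $e_T$ be the basis element $f_T(1_A)$. Then $f_T(a)=f_T(a1_A)=ae_T$ for $a\in J_{\Gamma_A}$. Hence
$$t_{x_{P,Q}}=e_P^\flat\, t_x\, e_Q .$$

Some $y\in\Gamma_A$ satisfies $t_ye_T=f_T(t_y)=1_T$, and (F4) forces $t_y=e_T^\flat$. Thus $f_T(e_Te_T^\flat)=e_T1_T=f_T(1_A)$, which gives $e_Te_T^\flat=1_A$. For $Q\ne P$ we have $e_Qe_P^\flat=e_Q1_Pe_P^\flat=0$. These relations and (F6) show that
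$$\Xi:\ t_{x_{P,Q}}\longmapsto[V(\varepsilon(x))]\,E_{P,Q}$$
is a ring isomorphism.

By (3),
$$\Upsilon(a)=Z^{-1}\,\Xi(a)\,Z,\qquad Z=\operatorname{diag}\bigl([V(\delta_T)]\bigr)_T .$$
So $\Upsilon$ is a ring isomorphism. It sends the unit $\sum_T1_T$ to $\sum_T[V(0)]E_{T,T}$. Hence the distinguished involutions are exactly the elements with $P=Q$ and $\sigma=0$, equivalently with $P=Q$ and $\rho=0$. This proves (b). ∎

## 5. Proof of (c): rigidity at infinity

For $\sigma\in X^+$, let $b(\sigma)$ be the filling of $\lambda$ with the *slope* $\sigma_i/\lambda_i$ in every box of row $i$. Put
$$\beta(\sigma)=\operatorname{sort}b(\sigma)\in\mathbb R^n,\qquad |\sigma|^2=\|\beta(\sigma)\|^2=\sum_i\sigma_i^2/\lambda_i .$$
The norm $|\cdot|$ is Euclidean and invariant under the Weyl group of $F$.

We show that both bijections are approximately $\beta$, and that this forces them to be equal. We use the rearrangement inequality $\langle u,v\rangle\le\langle\operatorname{sort}u,\operatorname{sort}v\rangle$. It also shows that sorting does not increase distances. In Lemmas 3 and 4, the implied constants depend only on $\lambda$.

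For $w\in W$, let $\mu(w)=\operatorname{sort}\bigl(D(i,w(i))\bigr)_{1\le i\le n}$. This is constant on $S_n$-double cosets, so $\mu(m_\mu)=\mu$.

**Lemma 3.** *For $w\in\mathbf c_\lambda$ we have $\mu(w)=\beta(\sigma(w))+O(1)$.*

*Proof.* Take a stream of density $k$ and altitude $a$. Its balls in rows $1,\dots,n$ have columns $y_1<\dots<y_k<y_1+n$. Their values of $D$ therefore differ by at most $1$. These values sum to $a$, so each is within $1$ of $a/k$. By (F6), $\mu(x)=\beta(\varepsilon(x))+O(1)$ for $x\in K$.

The element $x_{P,Q}$ arises from $x$ by boundedly many left and right multiplications by simple reflections and $\omega^{\pm1}$. Each of these changes every value of $D$ by at most $1$. So $\mu(x_{P,Q})=\mu(x)+O(1)$, and (3) finishes the proof. ∎

**Lemma 4.** *For $\sigma\in X^+$ we have $\gamma(\lambda,\sigma)=\beta(\sigma)+O(1+|\sigma|^{1/2})$.*

*Proof.* Let $\nu$ be as in (F8). The integer filling
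$$\eta_{ij}=\left\lfloor(\sigma_i+j-1)/\lambda_i\right\rfloor$$
has row sums $\sigma_i$, and $\eta=b(\sigma)+O(1)$. Also $\eta_{ij}\ge\eta_{i'j}$ whenever $i<i'$ lie in one run.

In the irreducible $L$-module with extremal weight $\eta$, take a nonzero vector of weight $\eta$. It is killed by the root vector of every root $\alpha$ with $\langle\eta,\alpha\rangle\ge0$, because $\|\eta+\alpha\|>\|\eta\|$. Each positive root vector of $F$ is a sum of such root vectors. So this module contains $V(\sigma)$, and the minimality of $\nu$ gives
$$\|\nu\|\le\|\eta\|+2\|\Delta\|\le|\sigma|+O(1).$$

On the other hand, the $L$-module of highest weight $\nu$ has a weight $\xi$ with row sums $\sigma_i$. This weight is a convex combination of permutations of $\nu$, so
$$\langle\operatorname{sort}\nu,\beta(\sigma)\rangle\ge\langle\xi,b(\sigma)\rangle=|\sigma|^2 .$$
Therefore
$$\|\operatorname{sort}\nu-\beta(\sigma)\|^2\le\|\nu\|^2-|\sigma|^2=O(1+|\sigma|).$$
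Finally, $\gamma(\lambda,\sigma)$ is within $\|\Delta\|$ of $\operatorname{sort}\nu$. ∎

The next lemma is in the spirit of the theorem that a connected reductive group is determined by its representation semiring [M, KLV]. We prove it directly.

**Lemma 5.** *Let $\theta$ be a permutation of $X^+$ such that $[V(\sigma)]\mapsto[V(\theta\sigma)]$ is a ring automorphism of $R(F)$. If*
$$\beta(\theta\sigma)=\beta(\sigma)+O(1+|\sigma|^{1/2}), \tag{4}$$
*then $\theta$ is the identity.*

*Proof.* In a tensor product of irreducibles, the sum $\pi$ of their highest weights is the unique highest weight of largest norm. Indeed, for any other highest weight $\kappa$, the difference $\pi-\kappa$ is a nonzero sum of positive roots, so
$$|\pi|^2-|\kappa|^2=|\pi-\kappa|^2+2(\pi-\kappa,\kappa)>0.$$

Fix $\sigma$ and let $N\to\infty$. The map $\theta$ matches the constituents of $V(\sigma)^{\otimes N}$ with those of $V(\theta\sigma)^{\otimes N}$. Comparing largest norms and using (4) gives $N|\theta\sigma|=N|\sigma|+O(\sqrt N)$. Hence $\theta$ preserves norms.

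It therefore matches the constituents of largest norm in $V(\sigma)\otimes V(\tau)$ and $V(\theta\sigma)\otimes V(\theta\tau)$. That is,
$$\theta(\sigma+\tau)=\theta\sigma+\theta\tau .$$
Now apply (4) to $N\sigma$, divide by $N$, and let $N\to\infty$. This gives $\beta(\theta\sigma)=\beta(\sigma)$.

Suppose that the $\ell$ slopes of $\sigma$ are distinct. Then $\beta(\sigma)$ has $\ell$ distinct entries, so the slopes of $\theta\sigma$ are distinct too. The multiplicity of each entry is the length of the row it comes from. Hence $\sigma$ and $\theta\sigma$ have the same entries in each run. Both are dominant, so $\theta\sigma=\sigma$.

For arbitrary $\sigma$, take $\tau=(-Ni\lambda_i)_{1\le i\le\ell}\in X^+$ with $N$ large. Both $\tau$ and $\sigma+\tau$ have distinct slopes, so $\theta\sigma=\theta(\sigma+\tau)-\theta\tau=\sigma$. ∎

To prove (c), let $w_\sigma$ be the element with coordinates $(U,U,\sigma)$. By (b), the map $[V(\sigma)]\mapsto t_{w_\sigma}$ is a ring isomorphism onto $J_{\Gamma_U^{-1}\cap\Gamma_U}$. By (F7), the equation
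$$w_{\theta\sigma}=m_{\gamma(\lambda,\sigma)}$$
therefore defines a permutation $\theta$ of $X^+$ that induces a ring automorphism of $R(F)$. Applying $\mu(\cdot)$ to this equation and using Lemmas 3 and 4, we get
$$\beta(\theta\sigma)=\gamma(\lambda,\sigma)+O(1)=\beta(\sigma)+O(1+|\sigma|^{1/2}).$$
By Lemma 5, $\theta$ is the identity.

Now let $m_\mu\in\mathbf c_\lambda$ and $\sigma=\sigma(m_\mu)$. Then $m_\mu=w_\sigma=m_{\gamma(\lambda,\sigma)}$, so $\mu=\gamma(\lambda,\sigma)$. This proves (c) and completes the proof of the Theorem. ∎

## References

[A1] P. Achar, *Equivariant coherent sheaves on the nilpotent cone for complex reductive Lie groups*, Ph.D. thesis, MIT, 2001.

[A2] P. Achar, *On the equivariant K-theory of the nilpotent cone in the general linear group*, Represent. Theory 8 (2004), 180–211.

[B1] R. Bezrukavnikov, *Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone*, Represent. Theory 7 (2003), 1–18.

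[B2] R. Bezrukavnikov, *On tensor categories attached to cells in affine Weyl groups*, Adv. Stud. Pure Math. 40 (2004), 69–90.

[B3] R. Bezrukavnikov, *Perverse sheaves on affine flags and nilpotent cone of the Langlands dual group*, Israel J. Math. 170 (2009), 185–206.

[CGLP] N. Chapelier-Laget, J. Guilhot, E. Little, J. Parkinson, *The asymptotic Plancherel formula and Lusztig's asymptotic algebra for $\tilde A_n$*, arXiv:2406.07004.

[CLP] M. Chmutov, J. B. Lewis, P. Pylyavskyy, *Monodromy in Kazhdan–Lusztig cells in affine type A*, Math. Ann.; arXiv:1706.00471.

[CPY] M. Chmutov, P. Pylyavskyy, E. Yudovina, *Matrix-ball construction of affine Robinson–Schensted correspondence*, Selecta Math. 24 (2018), 667–750.

[KL] D. Kazhdan, G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979), 165–184.

[KLV] D. Kazhdan, M. Larsen, Y. Varshavsky, *The Tannakian formalism and the Langlands conjectures*, arXiv:1006.3864.

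[KP] D. Kim, P. Pylyavskyy, *Asymptotic Hecke algebras and Lusztig–Vogan bijection via affine matrix-ball construction*, arXiv:1902.06668.

[L1] G. Lusztig, *Cells in affine Weyl groups, II*, J. Algebra 109 (1987), 536–548.

[L2] G. Lusztig, *Cells in affine Weyl groups, IV*, J. Fac. Sci. Univ. Tokyo 36 (1989), 297–328.

[LX] G. Lusztig, N. Xi, *Canonical left cells in affine Weyl groups*, Adv. Math. 72 (1988), 284–288.

[M] J. R. McMullen, *On the dual object of a compact connected group*, Math. Z. 185 (1984), 539–552.

[O] V. Ostrik, *On the equivariant K-theory of the nilpotent cone*, Represent. Theory 4 (2000), 296–305.

[R] D. B. Rush, *Computing the Lusztig–Vogan bijection*, arXiv:1711.00148.

[S1] J.-Y. Shi, *The Kazhdan–Lusztig cells in certain affine Weyl groups*, Lecture Notes in Math. 1179, Springer, 1986.

[S2] J.-Y. Shi, *The generalized Robinson–Schensted algorithm on the affine Weyl group of type $\tilde A_{n-1}$*, J. Algebra 139 (1991), 364–394.

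[X] N. Xi, *The based ring of two-sided cells of affine Weyl groups of type $\tilde A_{n-1}$*, Mem. Amer. Math. Soc. 157 (2002), no. 749.
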